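\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb R}
\renewcommand{\H}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\title{Sharp thresholds in the geometric criteria\\ for $C^{m,\alpha}$ rectifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Del Nin and Idu proved that a set of finite $\H^k$ measure is $C^{1,\alpha}$ rectifiable if, at almost every point, its mass in $B(x,r)$ outside a paraboloid is asymptotically less than $2^k240^{-k-1}r^k$. We find the best constant depending only on $k$: it is $\sqrt7/4$ for $k=1$ and $1$ for $k\ge2$. We also give a sharp form of their criterion with scale-dependent planes. A Radon measure $\mu\ll\H^k$ is $C^{1,\alpha}$ rectifiable if and only if, at almost every point, a strict majority of the mass of $B(x,r)$ lies asymptotically within $O(r^{1+\alpha})$ of some plane. No lower bound on any density is assumed, and one half of the mass does not suffice. Both theorems hold for all orders $C^{m,\alpha}$. Finally, we answer a question of Del Nin and Idu: their lower density assumption cannot be dropped if the exceptional mass is only required to be $o(r^k)$.
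\end{abstract}

\section{Introduction}

Fix integers $1\le k<n$ and $m\ge1$, let $0<\alpha\le1$, and put $q=m+\alpha$. Balls are closed, and $B(S,w)=\{y:\dist(y,S)\le w\}$. As in \cite{DI,Mat}, $\H^k$ is normalised so that a $k$-disc of radius $r$ has measure $(2r)^k$. The lower density of $E$ at $x$ is $\Theta^k_*(E,x)=\liminf_{r\to0}(2r)^{-k}\H^k(E\cap B(x,r))$.

A measure is \emph{rectifiable}, or \emph{$C^{m,\alpha}$ rectifiable}, if it is carried by countably many graphs of Lipschitz, respectively $C^{m,\alpha}$, maps $V\to V^\perp$ with $V\in G(n,k)$. For a set $E$ these words refer to $\H^k\llcorner E$. A set is \emph{purely unrectifiable} if it meets every such Lipschitz graph in an $\H^k$-null set.

Let $P:V\to V^\perp$ be a polynomial of degree at most $m$ with $P(0)=0$ and $DP(0)=0$. Put
\[
Q(x,V,P,\lambda)=\{x+v+w:\ v\in V,\ w\in V^\perp,\ |w-P(v)|\le\lambda|v|^{q}\}.
\]
For $m=1$ we have $P=0$, and this is the $\alpha$-paraboloid of \cite{AS,DI}.

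\subsection*{Previous results}
Higher order rectifiability was introduced by Anzellotti and Serapioni \cite{AS}. Let $E$ be a Borel set with $\H^k(E)<\infty$, and consider
\begin{equation}\label{excess}
\limsup_{r\to0}r^{-k}\H^k\big(E\cap B(x,r)\setminus Q(x,V,P,\lambda)\big).
\end{equation}
Santilli \cite[Theorem 5.4]{San} proved that $E$ is $C^{m,\alpha}$ rectifiable if, at almost every $x\in E$, \eqref{excess} vanishes for some $V,P,\lambda$. For $m=1$, Del Nin and Idu \cite[Theorem 1.1]{DI} showed that it is enough for \eqref{excess} to be less than $\eps_0(k)=2^k240^{-k-1}$. This constant comes from the classical conical density theorem of Besicovitch and Federer, in the form \cite[Corollary 15.16]{Mat}.

Del Nin and Idu also allowed the plane to depend on the scale. By \cite[Theorem 1.3]{DI}, $E$ is $C^{1,\alpha}$ rectifiable if at almost every $x\in E$ we have $\Theta_*^k(E,x)>0$ and, for some $\lambda$ and some affine $k$-planes $L_{x,r}$,
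\begin{equation}\label{old}
\limsup_{r\to0}r^{-k}\H^k\big(E\cap B(x,r)\setminus B(L_{x,r},\lambda r^{1+\alpha})\big)<(1-2^{-k})\eps_0(k)\Theta_*^k(E,x).
\end{equation}
They left open whether the lower density assumption can be removed \cite[Remark 1.4(ii)]{DI}.

Other criteria for $C^{1,\alpha}$ rectifiability use $\beta$ numbers \cite{Ghi,DI} or discrete curvatures \cite{Kol}. They do not allow a fixed fraction of the mass to be arbitrarily placed at every scale. Recently Idu and Maiale \cite{IM} obtained criteria of all orders in Carnot groups. They assume one approximating surface at each point, exceptional mass of density zero, and positive lower density.

\subsection*{New results}
Put
\[
c_1=\frac{\sqrt7}{4},\qquad c_k=1\quad(k\ge2).
\]

\begin{main}[The sharp paraboloid criterion]\label{A}
\emph{(i)} Let $E\subset\R^n$ be Borel with $\H^k(E)<\infty$. Suppose that for $\H^k$-a.e.\ $x\in E$ there are $V,P,\lambda$ for which \eqref{excess} is less than $c_k$. Then $E$ is $C^{m,\alpha}$ rectifiable.

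\emph{(ii)} For every $c>c_k$ there is a compact purely unrectifiable $E\subset\R^n$ with $0<\H^k(E)<\infty$ such that, at every $x\in E$, \eqref{excess} is less than $c$ for some $V,P,\lambda$. This holds for every $n>k$ if $k\le2$, and for every $n\ge n(k)$ if $k\ge3$.
\end{main}

Thus $c_k$ is the optimal value of $\eps_0(k)$ in \cite[Theorem 1.1]{DI}, for every $k$. For $k\ge3$ and $n<n(k)$ we do not determine the best constant depending on both $k$ and $n$.

Let $\mathcal G(x,\lambda)$ be the family of graphs $\{x+v+P(v):v\in V\}$, where $V\in G(n,k)$ and $P:V\to V^\perp$ is any polynomial of degree at most $m$ with $\|D^iP(0)\|\le\lambda$ for $0\le i\le m$. For $m=1$ these are affine planes, and they include all planes meeting $B(x,\lambda)$.

\begin{main}[The majority criterion]\label{B}
A Radon measure $\mu\ll\H^k$ on $\R^n$ is $C^{m,\alpha}$ rectifiable if and only if for $\mu$-a.e.\ $x$ there is $\lambda>0$ with
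\begin{equation}\label{maj}
\limsup_{r\to0}\ \inf_{\Gamma\in\mathcal G(x,\lambda)}\frac{\mu\big(B(x,r)\setminus B(\Gamma,\lambda r^{m+\alpha})\big)}{\mu(B(x,r))}<\frac12 .
\end{equation}
\end{main}

Under \eqref{old}, the left side of \eqref{maj} with $m=1$ is less than $240^{-k-1}$. So Theorem \ref{B} contains \cite[Theorem 1.3]{DI}. It raises the admissible fraction to $1/2$, covers all orders, and needs neither positive lower density nor positive upper density.

The last theorem shows that the strict bound $1/2$ cannot be relaxed, and that the denominator in \eqref{maj} cannot be replaced by $r^k$.

\begin{main}\label{C}
There are purely unrectifiable Borel sets $E_1,E_2\subset\R^{k+1}$ of positive finite $\H^k$ measure with the following properties for every $p>1$.

\emph{(i)} At every $x\in E_1$ the lower density is positive, and for every small $r$ at least half of the measure of $E_1\cap B(x,r)$ lies within $r^p$ of an affine $k$-plane.

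\emph{(ii)} At every $x\in E_2$ there are affine $k$-planes $L_{x,r}$ with
\[
\H^k\big(E_2\cap B(x,r)\setminus B(L_{x,r},r^p)\big)=o(r^k).
\]
\end{main}

This settles the question in \cite[Remark 1.4(ii)]{DI}. The lower density assumption can be removed if the exceptional mass is compared with the mass of the ball. It cannot be removed if that mass is compared with $r^k$.

\section{Standard facts}

We write $|A|$ for $k$-dimensional Lebesgue measure and $\omega_k$ for the volume of the unit ball of $\R^k$. Points are written $y=(y',y'')\in\R^k\times\R^{n-k}$, and $\pi y=y'$. Translates of $\R^k\times\{0\}$ are called \emph{horizontal}. Measures are regarded as outer measures.

\begin{itemize}
\item[(F1)] Let $\mu$ be Radon and $G$ measurable. Then $\mu(G\cap B(x,r))/\mu(B(x,r))\to1$ for $\mu$-a.e.\ $x\in G$. Hence \eqref{maj} passes to restrictions of $\mu$. Also $\liminf_{r\to0} r^{-n}\mu(B(x,r))>0$ for $\mu$-a.e.\ $x$ \cite[2.12, 2.14]{Mat}.

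\item[(F2)] A Radon measure satisfies $\mu\ll\H^k$ if and only if $\limsup_{r\to0} r^{-k}\mu(B(x,r))<\infty$ for $\mu$-a.e.\ $x$ \cite[6.9]{Mat}.

\item[(F3)] A rectifiable set of finite measure has density $1$ almost everywhere. So a set of finite measure with lower density less than $1$ at all its points is purely unrectifiable. If a Radon measure $\mu\ll\H^k$ is carried by a Lipschitz graph, then for $\mu$-a.e.\ $x$ the measures $r^{-k}\mu(x+r\,\cdot)$ converge weakly to a positive finite multiple of $\H^k$ on the tangent plane of the graph \cite[Chapters 15--16]{Mat}.

\item[(F4)] A family of balls with bounded radii has a countable disjoint subfamily such that each ball of the family, of radius $r$ say, meets a selected ball of radius at least $r/2$. The fivefold enlargements of the selected balls cover the family \cite[2.8.4]{Fed}.

\item[(F5)] (De Giorgi; see \cite[Lemma 2.I]{Cam}.) If $p$ is a polynomial of degree at most $m$ and $A\subset B(z,r)\subset\R^k$ has $|A|\ge cr^k$, then $r^i\|D^ip(z)\|\le C\sup_A|p|$ for $i\le m$. The constant depends only on $c$, $m$ and the dimensions.

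\item[(F6)] (Whitney; see \cite[VI.2.3]{Ste}.) Let $p_z$, $z\in G\subset\R^k$, be polynomials of degree at most $m$. Suppose $\|D^ip_z(z)\|\le C$ and $\|D^i(p_z-p_u)(z)\|\le C|z-u|^{q-i}$ for $i\le m$ and $z,u\in G$. Then $z\mapsto p_z(z)$ extends to a $C^{m,\alpha}$ map on $\R^k$. (The data extend to $\overline G$ by continuity.)

\item[(F7)] (Alexandrov; see \cite[Chapter 7]{Sch}.) A convex body in $\R^k$, $k\ge2$, of mean width $w$ has surface area at most $k\omega_k(w/2)^{k-1}$.
\end{itemize}

\section{A sharp conical density theorem}

Let $X(x,V,s)=\{x+v+w:v\in V,\ w\in V^\perp,\ |w|\le s|v|\}$. When $V$ is horizontal we write $X(x,s)$.

\begin{proposition}\label{cone}
Let $E$ be Borel with $\H^k(E)<\infty$. Suppose that for a.e.\ $x\in E$ there is $V_x\in G(n,k)$ with
\begin{equation}\label{conehyp}
\sup_{s>0}\ \limsup_{r\to0}r^{-k}\H^k\big(E\cap B(x,r)\setminus X(x,V_x,s)\big)<c_k .
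\end{equation}
Then $E$ is rectifiable.
\end{proposition}

We first need a covering lemma that loses almost nothing. Its use of many well separated radii is in the spirit of the quasi-tilings of Ornstein and Weiss \cite{OW}.

\begin{lemma}\label{cover}
For $\eta>0$ there is $K=K(k,\eta)$ with the following property. Let $\nu$ be a Radon measure on $\R^k$, let $Z\subset\R^k$, and let $t:Z\to(0,\infty)$ be bounded. Suppose that
\[
\nu(B(z,r))\le a|B(z,r)|\qquad\text{for }z\in Z,\quad t(z)\le r\le Kt(z).
\]
Then $\nu(Z)\le(1+\eta)a|\Omega|$ for every Borel set $\Omega$ containing all the balls $B(z,Kt(z))$.
\end{lemma}

\begin{proof}
Let $N\ge5$ be an integer and $K=N^N$. Apply (F4) to the balls $B(z,N^it(z))$ with $z\in Z$ and $0\le i<N$. We get disjoint balls $B_l$, of radii $r_l$, with $\nu(\bigcup B_l)\le a\sum|B_l|\le a|\Omega|$. By Chebyshev's inequality, the set
\[
W=\bigcup_l B(\partial B_l,4r_l/N)\ \cup\ \Big\{\sum_l\mathbf 1_{5B_l}\ge N\Big\}
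\]
has $|W|\le C_k|\Omega|/N$.

Let $z\in Z_0=Z\setminus\bigcup B_l$ and $t=t(z)$. We claim that $B(z,t)\subset W$. For each $i<N$, the ball $B(z,N^it)$ meets some $B_{l(i)}$ with $r_{l(i)}\ge N^it/2$. If $r_{l(i)}\ge N^{i+1}t/2$ for some $i$, then $B(z,t)$ lies within $2N^it\le4r_{l(i)}/N$ of $\partial B_{l(i)}$, because $z\notin B_{l(i)}$. Otherwise the $N$ indices $l(i)$ are distinct, and $B(z,t)\subset5B_{l(i)}$ for each $i$. This proves the claim.

Now (F4), applied to the balls $B(z,t(z))$ with $z\in Z_0$, gives $\nu(Z_0)\le5^ka|W|$. Take $N$ large.
\end{proof}

The next lemma sharpens the two-cone argument of \cite[3.3.6]{Fed} and \cite[15.14]{Mat}.

\begin{lemma}\label{slab}
For $\eta>0$ there are $s,\Lambda>0$, depending only on $k$ and $\eta$, with the following property. Let $A$ be compact and purely unrectifiable with $\H^k(A)<\infty$. Suppose that $|x''-y''|\le h$ for $x,y\in A$, and that
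\[
\H^k(A\cap B(x,r)\setminus X(x,s))\le er^k\qquad\text{for }x\in A,\ r>0 .
\]
Then $\H^k(A)\le(1+\eta)\dfrac{2e}{\omega_k}\,|B(\pi A,\Lambda h)|$.
\end{lemma}

\begin{proof}
Choose $\kappa\in(0,1)$ with $(1+\kappa)(1+3\kappa)^k\le1+\eta$. Let $K=K(k,\kappa)$, $\Lambda=K/\kappa^2$ and $s=1/(6\Lambda)$. For $x\in A$ put
\[
\rho(x)=\sup\{|y''-x''|:\ y\in A\setminus X(x,\kappa)\}\le h,
\]
where $\sup\emptyset=0$. The set $\{\rho=0\}$ lies in a Lipschitz graph, so it is null.

Fix $x$ with $\rho=\rho(x)>0$. Choose $u\in A\setminus X(x,\kappa)$ with $|u''-x''|>\rho/2$. Then $|u'-x'|\le\rho/\kappa$ and $|u-x|\le2\rho/\kappa$. Let $\rho/\kappa^2\le t\le\Lambda\rho$, and let $y\in A$ satisfy $|y'-x'|\le t$. Then $|y''-x''|\le\max(\rho,\kappa t)=\kappa t$. So $y$ is within $(1+3\kappa)t$ of both $x$ and $u$. Moreover $y$ cannot lie in both $X(x,s)$ and $X(u,s)$, since that would give $\rho/2<s(t+2t)\le\rho/2$. Hence $\nu=\pi_\#(\H^k\llcorner A)$ satisfies
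\[
\nu(B(x',t))\le2e(1+3\kappa)^kt^k\qquad\text{for }\rho/\kappa^2\le t\le K\rho/\kappa^2 .
\]
Apply Lemma \ref{cover} to $Z=\pi(\{\rho>0\})$, choosing one such $x$ above each $z\in Z$.
\end{proof}

The constants $c_k$ come from the following extremal problem.

\begin{lemma}\label{extremal}
Let $\nu$ be a probability measure on $\R^n$ whose support $S$ has diameter at most $1$. Suppose that
\begin{itemize}
\item[(a)] $\nu(\{y\in B(x,r):y''\ne x''\})\le er^k$ for all $x\in S$ and $r>0$;
\item[(b)] $\nu(K)\le2e|\pi K|/\omega_k$ for every compact subset $K$ of a horizontal plane.
\end{itemize}
Then $e\ge c_k$.
\end{lemma}

\begin{proof}
Assume $e<1$. By (a) with $r=1$, every horizontal plane meeting $S$ has mass at least $1-e$. So $S$ is a finite union of slices $S_i\times\{b_i\}$, $1\le i\le N$, with $S_i$ compact and with masses $a_i\ge1-e$. By (b) and the isodiametric inequality, $a_i\le2^{1-k}e<1$. Thus $N\ge2$.

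Let $K_i$ be the convex hull of $S_i$. It has nonempty interior by (b). Let $w_i$ be its mean width, which is its length if $k=1$. Let $\delta_i$ be the maximum of $\dist(\cdot,\partial K_i)$ on $S_i$, attained at $u_i$. Then $2\delta_i\le w_i\le1$.

For $i\ne j$ put $D_{ij}=(1-|b_i-b_j|^2)^{1/2}$. Since $\diam S\le1$, we have $|u-v|\le D_{ij}$ for all $u\in K_i$ and $v\in K_j$. So the support functions satisfy $h_i(\theta)+h_j(-\theta)\le D_{ij}$ for unit vectors $\theta$. Averaging over $\theta$ gives
\begin{equation}\label{width}
D_{ij}\ge(w_i+w_j)/2 .
\end{equation}
Since $B(u_i,\delta_i)\subset K_i$, we have $|u_i-v|\le D_{ij}-\delta_i$ for $v\in K_j$. The squared distance from $(u_i,b_i)$ to any point of the $j$th slice is therefore at most $1-2D_{ij}\delta_i+\delta_i^2$. With $D_i=\min_{j\ne i}D_{ij}$, condition (a) gives
\begin{equation}\label{far}
1-a_i\le e\,(1-2D_i\delta_i+\delta_i^2)^{k/2}.
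\end{equation}

\emph{The case $k\ge2$.} Choose $i$ with $w_i$ minimal, and drop the index. By \eqref{width}, $D\ge w$. Hence \eqref{far} gives
\[
1-a\le e(1-2w\delta+\delta^2).
\]
For $0<t<\delta$, the inner parallel body $\{u:B(u,t)\subset K_i\}$ has mean width at most $w-2t$. All of $S_i$ lies within $\delta$ of $\partial K_i$. Use the coarea formula for $\dist(\cdot,\partial K_i)$, (F7), and the inequality $k\tau^{k-1}\le2\tau$ for $0\le\tau\le1/2$. We get
\[
|S_i|\le\int_0^\delta k\omega_k(w/2-t)^{k-1}\,dt\le\omega_k(w\delta-\delta^2).
\]
By (b), $a\le e(2w\delta-2\delta^2)$. Adding the bounds for $1-a$ and $a$ gives $1\le e(1-\delta^2)$. This contradicts $e<1$.

\emph{The case $k=1$.} If $N\ge3$, some $a_i$ is at most $1/3$, so $e\ge2/3>\sqrt7/4$. Let $N=2$. Put $l_i=a_i/e$, $L=l_1+l_2=1/e$ and $D=D_{12}$. By (b), $l_i\le|S_i|\le2\delta_i\le w_i$. So \eqref{width} gives $D\ge L/2$ and $l_i/2\le\delta_i\le D$. The function $t\mapsto1-2Dt+t^2$ decreases on $[0,D]$. Hence \eqref{far} gives
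\[
l_2^2\le1-Dl_1+l_1^2/4,\qquad l_1^2\le1-Dl_2+l_2^2/4 .
\]
Adding these, $2\ge\frac34(l_1^2+l_2^2)+DL\ge\frac38L^2+\frac12L^2$. Thus $e^2\ge7/16$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cone}]
Suppose that $E$ has a purely unrectifiable Borel subset $E_0$ of positive measure. For some $e<c_k$, the left side of \eqref{conehyp} is less than $e$ on a subset of $E_0$ of positive outer measure.

Fix $j\ge2$. We have $X(x,V_x,1/(2j))\subset X(x,V,1/j)$ whenever $V$ is close enough to $V_x$. By countable subadditivity there are $V$ and $r_0>0$ such that
\begin{equation}\label{uniform}
\H^k(E\cap B(x,r)\setminus X(x,V,1/j))\le er^k\qquad\text{for }0<r<r_0
\end{equation}
holds on a Borel subset of $E_0$ of positive measure. Take a compact subset of it with positive measure. By the definition of $\H^k$, this contains a compact set $A_j$ with $0<\diam A_j<r_0$ and $\H^k(A_j)\ge(1-1/j)(\diam A_j)^k$. With $A_j$ in place of $E$, \eqref{uniform} holds for all $x\in A_j$ and all $r>0$. After a similarity, $V$ is horizontal, $0\in A_j$ and $\diam A_j=1$.

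Let $\nu_j=\H^k\llcorner A_j/\H^k(A_j)$, so that $\nu_j\le(1-1/j)^{-1}\H^k\llcorner A_j$. A subsequence converges weakly to a probability measure $\nu$ whose support has diameter at most $1$. We check the hypotheses of Lemma \ref{extremal}.

Given $x\in\spt\nu$, choose $x_j\in A_j$ with $x_j\to x$. For $\tau>0$ and large $j$, the open set $\{y:|y-x|<r+\tau,\ |y''-x''|>\tau\}$ lies in $B(x_j,r+2\tau)\setminus X(x_j,1/j)$. Its $\nu$-measure is thus at most $e(r+2\tau)^k$. Letting $\tau\to0$ gives (a).

Let $K$ be a compact subset of a horizontal plane, and let $\eta,h>0$. For large $j$, Lemma \ref{slab} applies to $A_j\cap B(K,h)$. Hence
\[
\nu(K)\le\liminf_j\nu_j(B(K,h))\le(1+\eta)\frac{2e}{\omega_k}|B(\pi K,(1+2\Lambda)h)| .
\]
Letting $h\to0$ and then $\eta\to0$ gives (b). So $e\ge c_k$, a contradiction.
\end{proof}

\section{A majority near a plane implies rectifiability}

Call a measurable subset $A$ of a ball $B$ a \emph{$\delta$-majority} of $B$ if $\mu(A)\ge(\frac12+\delta)\mu(B)$. If $A,A'$ are $\delta$-majorities of balls $B\subset B'$, then $\mu(A\cap A')\ge\mu(A)+\mu(A')-\mu(B')$. Therefore
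\begin{equation}\label{overlap}
\mu(B')\le(1+\delta)\mu(B)\quad\Longrightarrow\quad\mu(A\cap A')\ge\delta\mu(B).
\end{equation}

\begin{proposition}\label{first}
Let $\mu\ll\H^k$ be Radon and let $0<\beta<1$. Suppose that for $\mu$-a.e.\ $x$
\[
\liminf_{r\to0}\ \sup_L\frac{\mu(B(x,r)\cap B(L,r^{1+\beta}))}{\mu(B(x,r))}>\frac12,
\]
where $L$ ranges over affine $k$-planes. Then $\mu$ is rectifiable.
\end{proposition}

The proof occupies this section. The hypothesis passes to restrictions. By exhaustion, it therefore suffices to show that if $\mu\neq0$, then some Lipschitz graph has positive measure. By (F2), after restricting $\mu$ and multiplying it by a constant, we may assume
\begin{equation}\label{growth}
0<\mu(\R^n)\le1,\qquad\mu(B(y,r))\le r^k\quad\text{for all }y\in\R^n,\ r>0 .
\end{equation}
There are $\delta,r_0>0$, a compact set $F\subset\spt\mu$ with $\mu(F)>0$, and planes $L_{x,r}$ such that
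\[
A_{x,r}=B(x,r)\cap B(L_{x,r},r^{1+\beta})
\]
is a $\delta$-majority of $B(x,r)$ for all $x\in F$ and $r<r_0$. (The supremum in the hypothesis is Borel in $(x,r)$. The set where it exceeds $\frac12+\delta$ for all $r<r_0$ is thus coanalytic, hence measurable.)

Put $\gamma=\beta/(100n)$. Constants $C$ in this section depend only on $n,\beta,\delta$.

\begin{lemma}\label{geom}
Let $L,L'$ be affine $k$-planes and let $0<w\le R$.

\emph{(a)} If $0<t\le R$, then $\mu\big(B(L,w)\cap B(y,t+w)\setminus B(y,t)\big)\le CR^k(w/R)^{1/2}$ for every $y$.

\emph{(b)} If $A\subset B(x,R)\cap B(L,w)\cap B(L',w)$ and $\mu(A)>0$, then $\dist(p,L')\le CwR^k/\mu(A)$ for every $p\in L\cap B(x,2R)$.
\end{lemma}

Part (b) is a form of the tube intersection argument of \cite{DI}.

\begin{proof}
For bounded $Z\subset L$, taking a maximal $w$-separated subset of $Z$ and using \eqref{growth} gives
\begin{equation}\label{net}
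\mu(B(Z,w))\le C|L\cap B(Z,w)| .
\end{equation}
In each part, let $Z$ be the orthogonal projection onto $L$ of the set being measured.

(a) Points $z\in L\cap B(Z,w)$ satisfy $t-2w\le|z-y|\le t+3w$. They lie in an annulus in $L$ with radii $0\le\rho_1\le\rho_2\le4R$ and $\rho_2^2-\rho_1^2\le CRw$. Hence $\rho_2-\rho_1\le C\sqrt{Rw}$, and \eqref{net} applies.

(b) Let $T=\dist(p,L')$. Since $\mu(A)\le R^k$, we may assume $T>4w$. Let $u(z)$ be $z$ minus its projection onto $L'$, and let $\phi(z)=u(z)\cdot u(p)/T$. This function is affine and $1$-Lipschitz. We have $\phi(p)=T$, while $|\phi|\le2w$ on the nonempty set $Z\subset B(x,2R)$. So the gradient of $\phi|_L$ has length at least $T/(8R)$. The set $L\cap B(Z,w)$ lies in $B(x,3R)\cap\{|\phi|\le3w\}$. Now \eqref{net} gives $\mu(A)\le CR^kw/T$.
\end{proof}

The next lemma compares the planes at different points and scales. It applies even when the density is as small as a power of the radius.

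\begin{lemma}\label{chain}
For all sufficiently small $r$ the following holds, with $s=r^{1+\gamma}$ and $a=r^{k+\beta/8}$. Let $x,y\in F$ satisfy $|x-y|\le r$, $\mu(B(x,s))\ge a$ and $\mu(B(y,s))\ge a$. Then
\[
L_{y,t}\cap B(x,3r)\subset B(L_{x,r},s)\quad\text{for }s\le t\le r,\qquad\text{and}\qquad\dist(y,L_{x,r})\le3s .
\]
\end{lemma}

\begin{proof}
Put $R=r^{1-\gamma}$. There is $\rho\in[r,R/2]$ with
\[
\mu(B(y,\rho+2r))\le(1+\delta)\mu(B(y,\rho)).
\]
Otherwise iteration would give $1\ge a(1+\delta)^{R/(8r)}$, which is false for small $r$.

Form a chain of balls as follows. Start at $B(y,t)$ and increase the radius to $\rho$. Pass to $B(x,\rho+r)$. Then decrease the radius to reach $B(x,r)$. In the two concentric parts, use steps of size at most $R^{1+\beta/2}$. This needs at most $CR^{-\beta/2}$ balls. All of them lie in $B(x,R)$ and have mass at least $a$.

We claim that the chosen majorities $A,A'$ of consecutive balls satisfy $\mu(A\cap A')\ge\delta a$. At the change of centre this follows from \eqref{overlap}, since $B(y,\rho)\subset B(x,\rho+r)\subset B(y,\rho+2r)$. For concentric balls $B\subset B'$, Lemma \ref{geom}(a) with $w=R^{1+\beta/2}$ gives
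\[
\mu(A'\setminus B)\le CR^{k+\beta/4}\le\delta a,
\]
because $(1-\gamma)(k+\beta/4)>k+\beta/8$. Hence
\[
\mu(A\cap A')\ge\mu(A)+\mu(A'\cap B)-\mu(B)\ge2\delta\mu(B)-\delta a\ge\delta a .
\]

Take $p\in L_{y,t}\cap B(x,3r)$ and project it successively onto the planes of the chain. Apply Lemma \ref{geom}(b) with $w=R^{1+\beta}$. As long as the point remains in $B(x,2R)$, each projection moves it by at most $CR^{1+k+\beta}/a$. The total displacement is at most
\[
CR^{1+k+\beta/2}/a\le s,
\]
because $(1-\gamma)(1+k+\beta/2)-k-\beta/8>1+\gamma$. So the point does remain in $B(x,4r)\subset B(x,2R)$, and the first assertion follows. The second follows from the first, since $L_{y,s}$ meets $B(y,2s)$.
\end{proof}

We now show that a lower mass bound of this kind holds automatically.

\begin{lemma}\label{mass}
For $\mu$-a.e.\ $x\in F$ we have $\mu(B(x,t))\ge t^{(1+\gamma)(k+n\gamma)}$ for all small $t$.
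\end{lemma}

\begin{proof}
For $j\ge1$ let $r_j=2^{-(1+\gamma)^j}$. Call $x$ \emph{$j$-heavy} if $\mu(B(x,r_j))\ge r_j^{k+n\gamma}$. Since $r_{j+1}=r_j^{1+\gamma}$, it suffices to show that a.e.\ $x\in F$ is $j$-heavy for all large $j$.

\emph{Step 1: almost every $x\in F$ is $j$-heavy for infinitely many $j$.} Let
\[
d(x)=\liminf_{r\to0}\frac{\log\mu(B(x,r))}{\log r}.
\]
By (F1), $d(x)\le n$ almost everywhere. Fix rationals $d>k$ and $t_0>0$. Let $G$ be the set of $x\in F$ with $\mu(B(x,t))\le t^d$ for all $t<t_0$. The set $G\cap A_{x,r}$ is covered by $Cr^{-\beta k}$ balls of radius $r^{1+\beta}$ centred in $G$. By (F1), for a.e.\ $x\in G$ and small $r$,
\[
\mu(B(x,r))\le2\mu(G\cap A_{x,r})\le Cr^{d+\beta(d-k)} .
\]
So for a.e.\ $x\in F$ and all rational $d>k$, the inequality $d(x)>d$ implies $d(x)\ge d+\beta(d-k)$. If $d(x)>k$, letting $d\uparrow d(x)$ gives a contradiction. Hence $d(x)\le k$ a.e.\ on $F$.

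At such a point there are arbitrarily small $t$ with $\mu(B(x,t))\ge t^{(k+n\gamma)/(1+\gamma)}$, since this exponent exceeds $k$. If $r_{j+1}<t\le r_j$, then $x$ is $j$-heavy.

\emph{Step 2: heaviness is lost only finitely often.} Let
\[
Y_j=\{y:\ \mu(B(y,r_{j+1}))<r_j^{(n+1)\gamma}\mu(B(y,r_j))\}.
\]
We bound $\mu(Y_j)$ by a standard weak doubling argument (compare \cite{BS}). Partition $\R^n$ into congruent cubes $J$ of diameter $r_{j+1}$. A cube meeting $Y_j$ has $\mu(J)\le r_j^{(n+1)\gamma}\mu(B(J,r_j))$. The sets $B(J,r_j)$ have overlap at most $Cr_j^{-n\gamma}$. Thus $\mu(Y_j)\le Cr_j^\gamma$.

Let $T_j$ be the set of points of $F\setminus Y_j$ that are $j$-heavy but not $(j+1)$-heavy. For $y\in T_j$,
\[
\mu(B(y,r_{j+1}))\ge r_j^{k+(2n+1)\gamma}\ge r_j^{k+\beta/8}.
\]
Cover $T_j$ by the balls $B(x,r_j)$ centred in a maximal $r_j$-separated subset of $T_j$. They have bounded overlap and their centres are $j$-heavy, so there are at most $Cr_j^{-k-n\gamma}$ of them. For large $j$, Lemma \ref{chain} shows that $T_j\cap B(x,r_j)$ lies within $3r_{j+1}$ of a plane. This set is therefore covered by $C(r_j/r_{j+1})^k$ balls of radius $r_{j+1}$ centred in $T_j$. Those centres are not $(j+1)$-heavy. Hence
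\[
\mu(T_j)\le Cr_j^{-k-n\gamma}\Big(\frac{r_j}{r_{j+1}}\Big)^kr_{j+1}^{k+n\gamma}=Cr_j^{n\gamma^2}.
\]
By Borel--Cantelli, almost every point lies in only finitely many of the sets $Y_j\cup T_j$. Together with Step 1 this proves the lemma.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{first}]
Choose $F'\subset F$ of positive measure on which Lemma \ref{mass} holds below a common scale. Since $(1+\gamma)^2(k+n\gamma)\le k+\beta/8$, Lemma \ref{chain} applies for all small $r$ and all $x,y\in F'$ with $|x-y|\le r$.

Take $y=x$ and $r/2\le t\le r$. The set $L_{x,t}\cap B(x,3r)$ contains a $k$-disc of radius $r$ and lies within $r^{1+\gamma}$ of $L_{x,r}$. So the directions of these two planes differ by at most $Cr^\gamma$. Summing over dyadic scales, the direction of $L_{x,r}$ is within $Cr^\gamma$ of a limit $V_x\in G(n,k)$.

Now let $y\in F'$ be close to $x$, and take $r=|x-y|$. Both points lie within $3r^{1+\gamma}$ of $L_{x,r}$. Hence $\dist(y-x,V_x)\le C|y-x|^{1+\gamma}$. It follows that a subset of $F'$ of small diameter, on which $V_x$ is close to a fixed plane, lies in a Lipschitz graph. Finitely many such subsets cover $F'$.
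\end{proof}

\section{Proofs of Theorem \ref{B} and Theorem \ref{A}(i)}

To pass to higher order we combine \eqref{overlap} with Campanato's iteration \cite{Cam} and Whitney's theorem. The use of (F5) to verify Whitney's conditions is standard; see for example \cite{IM}.

\begin{proof}[Proof of Theorem \ref{B}]
Suppose $\mu$ is $C^{m,\alpha}$ rectifiable. By (F1), almost every $x$ is a $\mu$-density point of one of the covering graphs. The Taylor polynomial of that graph at $x$ shows that the left side of \eqref{maj} is zero for large $\lambda$.

Conversely, assume \eqref{maj}. Given $\Gamma\in\mathcal G(x,\lambda)$, let $L$ be the plane obtained by replacing its polynomial by the affine part. For $r\le1$ we have $\Gamma\cap B(x,2r)\subset B(L,C\lambda r^2)$. So for small $r$, uniformly in $\Gamma$,
\begin{equation}\label{affine}
B(x,r)\cap B(\Gamma,\lambda r^q)\subset B(L,r^{1+\alpha/2}).
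\end{equation}
By Proposition \ref{first}, $\mu$ is rectifiable. Splitting it into countably many pieces and rotating, we may assume that $\mu\le C\H^k\llcorner\Sigma$, where $\Sigma$ is the graph of a Lipschitz map $f:\R^k\to\R^{n-k}$. In particular $\mu(A)\le C|\pi A|$ for $A\subset\Sigma$.

Fix $x=(z,f(z))$ at which \eqref{maj} and the blow-up statement in (F3) hold. Let $T$ be the tangent plane there; $\pi$ is injective on $T$. Constants may now depend on $x$. For some $\delta>0$ and all small $r$ there are $\Gamma_r\in\mathcal G(x,\lambda)$ such that
\[
A_{x,r}=\Sigma\cap B(x,r)\cap B(\Gamma_r,\lambda r^q)
\]
is a $\delta$-majority of $B(x,r)$. By (F3) there are $c>0$ and $\tau\in(0,1)$ such that, for small $r$,
\begin{equation}\label{regular}
\mu(B(x,r))\ge cr^k,\qquad\mu(B(x,(1+2\tau)r))\le(1+\delta)\mu(B(x,r)).
\end{equation}

\emph{Step 1: polynomials over a common plane.} Let $L_r$ be the plane associated with $\Gamma_r$. By \eqref{affine} and (F3), every subsequential limit of $(L_r-x)/r$ contains at least half of the unit disc of $T$, and so equals $T$. Thus the direction of $L_r$ tends to $T$.

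Let $\Phi_r(v)=x+v+P_r(v)$ parametrise $\Gamma_r$. Its derivatives are bounded on the unit ball uniformly in $r$. Also $|\Phi_r(0)-x|\le Cr$, since $\Gamma_r$ meets $B(x,2r)$. The vector $D\Phi_r(0)v$ is parallel to $L_r$ and has length at least $|v|$. So $D(\pi\Phi_r)(0)$ has a uniformly bounded inverse for small $r$. By the inverse function theorem, $\Gamma_r\cap B(x,2r)$ lies in the graph of a map $g_r$ defined on a fixed ball about $z$, with $C^{m+1}$ norm bounded independently of $r$. Let $p_r$ be the Taylor polynomial of $g_r$ at $z$ of degree $m$. Then
\[
|f-p_r|\le Cr^q\quad\text{on }\pi A_{x,r}.
\]

\emph{Step 2: convergence.} Let $r\le t\le(1+\tau)r$. By \eqref{overlap} and \eqref{regular}, $|\pi(A_{x,r}\cap A_{x,t})|\ge c'r^k$. So (F5) gives $\|D^i(p_r-p_t)(z)\|\le Cr^{q-i}$ for $i\le m$. Since $q>m$, these bounds sum along geometric sequences of radii. Thus $p_r$ converges to a polynomial $p^x$, and $\|D^i(p_r-p^x)(z)\|\le Cr^{q-i}$. Consequently
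\begin{equation}\label{jet}
|f-p^x|\le Cr^q\quad\text{on }\pi A_{x,r}.
\end{equation}
Letting $r\to0$ shows that $p^x(z)=f(z)$.

\emph{Step 3: compatibility.} Almost all points are covered by countably many sets $G\subset\Sigma$ with the following properties. On $G$, the number $\delta$, the constants and the range of radii in \eqref{regular} and \eqref{jet}, and a bound for the derivatives of $p^x$ at $\pi x$ are uniform. Moreover $(\diam G)/\tau$ is small compared with that range of radii.

For distinct $x,y\in G$ put $r=|x-y|/\tau$. Then
\[
B(x,r)\subset B(y,(1+\tau)r)\subset B(x,(1+2\tau)r).
\]
By \eqref{overlap} and \eqref{regular}, $|\pi(A_{x,r}\cap A_{y,(1+\tau)r})|\ge c'r^k$. By \eqref{jet} and (F5),
\[
\|D^i(p^x-p^y)(\pi x)\|\le Cr^{q-i}\le C'|\pi x-\pi y|^{q-i}\qquad(i\le m).
\]
By (F6), $G$ lies in a $C^{m,\alpha}$ graph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(i)]
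For each $s>0$ and small $r$ we have $Q(x,V,P,\lambda)\cap B(x,r)\subset X(x,V,s)$. So $E$ is rectifiable by Proposition \ref{cone}, and it has density $1$ almost everywhere. Also $Q(x,V,P,\lambda)\cap B(x,r)\subset B(\Gamma,\lambda r^q)$ for $\Gamma=\{x+v+P(v):v\in V\}$. After increasing $\lambda$, the left side of \eqref{maj} for $\mu=\H^k\llcorner E$ is therefore less than $2^{-k}c_k<1/2$ almost everywhere. Apply Theorem \ref{B}.
\end{proof}

\section{The examples}

\subsection{Theorem \ref{A}(ii) for $k\ge2$}

We construct a set whose entire mass in $B(x,r)$ is at most about $r^k$. The model is Besicovitch's planar set of upper density $1/2$ (see \cite{Gil} for such sets).

First we find a finite disjoint union $\Sigma$ of congruent $k$-spheres, with $\diam\Sigma=1$, whose normalised area measure $\sigma$ satisfies
\begin{equation}\label{sphere}
\sigma(B(x,r))\le r^k\qquad\text{for }x\in\Sigma,\ r>0 .
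\end{equation}
For $k=2$, take a sphere of diameter $1$ in $\R^3$. By Archimedes' theorem, $\sigma(B(x,r))=r^2$ for $r\le1$. For general $k$, normalised area on a $k$-sphere of diameter $1$ satisfies \eqref{sphere} with $Nr^k$ on the right, for some integer $N=N(k)\ge2$. Place a copy of $\{(u,\frac12):u\in\R^{k+1},\ |u|=\frac12\}$ in each of $N$ mutually orthogonal copies of $\R^{k+2}$. Points on different spheres are at distance exactly $1$, so \eqref{sphere} holds. We take $n(k)=N(k+2)$.

Fix $\eps>0$. Letting $r\to0$ in \eqref{sphere} shows that the density of $\sigma$ with respect to area is at most $1/\omega_k$. Since $\Sigma$ is smooth and compact, there is $r_1>0$ with $\sigma(B(y,r))\le(1+\eps)r^k$ for all $y\in\R^n$ and $r\le r_1$. By \eqref{sphere}, the same bound holds for $r\ge r_1$ if $y$ is close enough to $\Sigma$. So a sufficiently fine mollification $\tilde\sigma=g\,dx$ of $\sigma$ has support of diameter at most $1+\eps$ and satisfies
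\begin{equation}\label{moll}
\tilde\sigma(B(x,r))\le(1+\eps)r^k\qquad\text{for }x\in\spt\tilde\sigma,\ r>0 .
\end{equation}

For small $h>0$ let $Z=\{z\in h\mathbb Z^n:g(z)>0\}$ and $w_z=g(z)/\sum_{u\in Z}g(u)$. Then $w_z\le Ch^n$. Let $E$ be the attractor of the similarities $S_z(x)=z+w_z^{1/k}(x-z)$. Let $\mu$ be the probability measure on $E$ with $\mu=\sum_z w_z(S_z)_\#\mu$. The set $E$ lies in the convex hull of $Z$, so $\diam E\le1+\eps$. Since $n>k$, each $S_z(E)$ lies within $o(h)$ of $z$. Thus these pieces are more than $h/2$ apart for small $h$, and $\mu\to\tilde\sigma$ weakly as $h\to0$.

We claim that, for small $h$,
\[
\mu(B(x,r))\le(1+2\eps)r^k\qquad\text{for }x\in E,\ r>0 .
\]
If $r\le h/2$ and $x\in S_z(E)$, the ratio $\mu(B(x,r))/r^k$ is unchanged when $(x,r)$ is replaced by $(S_z^{-1}x,w_z^{-1/k}r)$. Iterating, we may assume $r>h/2$. Then $\mu(B(x,r))\le Cr^n$ with $C$ independent of $h$. This is at most $r^k$ for $r\le r_2$, where $r_2>0$ is independent of $h$. For $r_2\le r\le1$ the claim follows from \eqref{moll}, weak convergence and compactness. For $r\ge1$ it is trivial.

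The claim and (F2) give $\H^k(E)>0$. Covering by the sets $S_{z_1}\cdots S_{z_j}(E)$ gives $\H^k\llcorner E\le(1+\eps)^k\mu$. Hence
\[
\H^k(E\cap B(x,r))\le(1+\eps)^k(1+2\eps)r^k\qquad\text{for }x\in E .
\]
For small $\eps$ the constant is less than $\min(c,2^k)$. By (F3), $E$ is purely unrectifiable. \qed

\subsection{Theorem \ref{A}(ii) for $k=1$}

We work in $\R^2$. Put $e=\sqrt7/4$ and $p=m+2$. We construct a set for which \eqref{excess} is at most $e$ everywhere, with $V$ horizontal, $P=0$ and $\lambda=1$. The building block is the extremal configuration of Lemma \ref{extremal}: two horizontal segments of length $d/2$, one at height $\sqrt3d/4$ above the other. This \emph{pair} has diameter $ed$.

Let $\ell_1=1$ and $M_j=j+10$. Given $\ell_j$, put $H_j=(\ell_j/M_j)^p$. Choose $d_j>0$ with $\ell_j/d_j$ an integer and $M_j^2d_j\le(H_j/2)^p$, and put $\ell_{j+1}=d_j/2$. Note that $2H_{j+1}\le d_j/M_j$.

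Stage $1$ is a horizontal unit segment. Stage $j$ consists of horizontal segments of length $\ell_j$. Dropping the index $j$, we replace each segment $I=[a,a+\ell]\times\{b\}$ by the pairs
\[
[a+id,\ a+id+d/2]\times\{b_i,\ b_i+\sqrt3d/4\},\qquad0\le i<\ell/d,
\]
where
\[
b_i=b+H\,(i\bmod2)+Md\,(i\bmod M).
\]
The rectangles $I+\{0\}\times[0,2H_j]$ are nested from stage to stage. Let $E$ be the resulting compact limit set, and let $E_I$ be the part descending from $I$. Let $\mu$ be the measure on $E$ with $\mu(E_I)=e\ell_j$ for each stage $j$ segment $I$.

From now on we identify a segment or a pair with the part of $E$ descending from it. Within a stage $j$ piece $E_I$, the construction gives the following.
\begin{enumerate}
\item The pairs with $i$ of a given parity lie in a horizontal strip of height $M^2d$. The two strips are more than $H/2$ apart.
\item Each pair lies in an axis-parallel square of side $d$. Distinct pairs are more than $Md/2$ apart. Indeed, two pairs of the same parity are separated by at least $(M-1)d$: horizontally if their indices are congruent modulo $M$, and vertically otherwise.
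\item The two halves of a pair are separated vertically by at least $\sqrt3d/4-2H_{j+1}>d/4$. By induction, distinct stage $j$ pieces are more than $\ell_j/2$ apart.
\item A vertical strip of width $w$ contains mass at most $e(w+2d)$ of $E_I$, and at most $e(w/2+2d)$ of each parity class.
\end{enumerate}
A pair has mass $ed_j$ and diameter at most $ed_j+2H_{j+1}=(1+o(1))ed_j$. Covering by pairs gives $\H^1\llcorner E\le\mu$.

Let $x\in E$ and $\ell_{j+1}/M_{j+1}\le r<\ell_j/M_j$. Then $B(x,r)$ meets only one stage $j$ piece, and $d_{j+1}\le H_{j+1}\le r^p$. We claim that, as $r\to0$,
\begin{equation}\label{k1}
\mu(\{y\in B(x,r):|y''-x''|>2r^p\})\le(e+o(1))r .
\end{equation}

If $r\ge H/2$, the parity class of $x$ contributes nothing, since $M^2d\le r^p$. The other class contributes at most $e(r+2d)=(e+o(1))r$.

If $Md/2\le r<H/2$, the ball meets only one parity class. Its entire mass is at most $e(r+2d)\le e(1+4/M)r$.

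If $r<Md/2$, the ball meets only the pair containing $x$. The half containing $x$ contributes nothing, since $2H_{j+1}\le2r^p$. The other half has mass $ed/2\le er$ if $r\ge d/2$, and it misses the ball if $r\le d/4$. If $d/4<r<d/2$, its vertical distance from $x$ is at least $\frac{\sqrt3}2r-2r^p$. Its intersection with the ball then lies in a vertical strip of width $r+o(r)$. Property 4 at stage $j+1$ completes the proof of \eqref{k1}.

Property 4 also gives $\mu(B(x,r))\le Cr$; use it at stage $j$ in the first two cases and at stage $j+1$ in the third. Hence $\H^1(E)>0$. By the second case, the lower density of $E$ is at most $e/2<1$ everywhere. So $E$ is purely unrectifiable.

Finally, a point $y$ outside $Q(x,V,0,1)$ with $|y''-x''|\le2r^p$ satisfies $|y'-x'|^q<2r^p$. Since $p>q$, such points lie in a ball about $x$ of radius $o(r)$, which has mass $o(r)$. With \eqref{k1}, this shows that \eqref{excess} is at most $e$. \qed

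\subsection{Proof of Theorem \ref{C}}

Both sets are graphs of lacunary sums of step functions, in the tradition of Besicovitch's example with lower density $1/2$ (see \cite{Cap}).

Let $t_1=1/2$ and $t_{i+1}=t_i^{i+3}$. Then $\sum_{l>i}t_l\le2t_{i+1}\le t_i/2$. Take $N_j=2$ for $E_1$, and $N_j=2^j$ for $E_2$. Split the positive integers into consecutive blocks $I_j$ of sizes $N_j$. Put
\[
i_j=\max I_j,\qquad\rho_j=t_{i_j}^2,\qquad s_j=\rho_j/N_j .
\]
The $s_j$ are decreasing powers of $2$. Since $s_j\ge t_{i_j}^3$, we have $t_{i_j+1}\le s_j$ and $t_{i_j+1}=o(s_j)$.

Let $f_j:\R\to\R$ have period $\rho_j$ and take the $N_j$ values $t_i$, $i\in I_j$, on the successive intervals $[ls_j,(l+1)s_j)$, $0\le l<N_j$. Let $E$ be the graph of $f(z)=\sum_jf_j(z_1)$ over $[0,1)^k$. The height of a point of $E$ is $\sum_i\eps_it_i$, with \emph{digits} $\eps_i\in\{0,1\}$ and exactly one digit $1$ in each block.

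\emph{The measure.} On a half-open dyadic cube of side $s_j$, the oscillation of $f$ is $o(s_j)$. Fix a finite, nearly optimal cover of the unit cube, rescale it into each such cube, and lift it to $E$. Letting $j\to\infty$ shows that the part of $E$ above any dyadic cube $J$ has measure at most $\H^k(J)$. The reverse inequality holds because $\pi$ is $1$-Lipschitz. Hence $\H^k(A)=\H^k(\pi A)$ for Borel $A\subset E$. In particular $0<\H^k(E)<\infty$.

By periodicity, if $\rho_j=o(r)$, then for each $i\in I_j$
\begin{equation}\label{level}
\H^k\big(E\cap B(x,r)\cap\{\eps_i=1\}\big)\le(1+o(1))(2r)^k/N_j .
\end{equation}
Also, two points whose digits first differ at index $l$ differ in height by at least $t_l/2$.

\emph{Pure unrectifiability.} Let $x\in E$ and $r=t_{i_j}/4$. All points of $E\cap B(x,r)$ have the same digits as $x$ in the block $I_j$, and $\rho_j=16r^2$. By \eqref{level}, $\Theta^k_*(E,x)\le1/2$. Now use (F3).

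\emph{Approximation by planes.} For small $r$, let $i$ be the least index with $t_i\le2r$, and let $I_j$ be its block. Then $i,j\to\infty$ as $r\to0$, and $\rho_j\le4r^2$. All points of $E\cap B(x,r)$ have the same digits $\eps_l$ for $l<i$. So this set splits into two parts, according to whether $\eps_i=0$ or $\eps_i=1$. Each part lies within
\[
2t_{i+1}\le2(2r)^{i+3}
\]
of a horizontal plane. For any fixed $p$, this is less than $r^p$ when $r$ is small.

One of the two parts carries at least half of the measure. This is the approximation claimed in (i). For $E_2$, the part with $\eps_i=1$ has measure $o(r^k)$ by \eqref{level}. This proves (ii).

\emph{Lower density of $E_1$.} Keep $r,i,j$ as above. Let $J\ni\pi x$ be a dyadic cube with diameter between $r/4$ and $r/2$. Since $r<t_{i-1}\le s_{j-2}$, the functions $f_1,\dots,f_{j-2}$ are constant on $J$. Each of $f_{j-1}$ and $f_j$ depends on a single binary digit of $z_1$. So on at least a quarter of $J$, all of $f_1,\dots,f_j$ take the same values as at $\pi x$. The corresponding points of $E_1$ lie within $r/2+2t_{i+1}\le r$ of $x$. Hence $\Theta_*^k(E_1,x)>0$. \qed

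\end{document}
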